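\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{mathptmx}

\newcommand{\LL}{{\cal L}}
\newcommand{\FF}{{\cal F}}
\newcommand{\HH}{{\cal H}}
\newcommand{\UU}{{\cal U}}
\newcommand{\WW}{{\cal W}}
\newcommand{\KK}{{\cal K}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Natural}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand\qed{\hfill\hbox{\rlap{$\sqcap$}$\sqcup$}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The Ramsey property and the hierarchical Aldous-Hoover representation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random arrays indexed by finite configurations in a hierarchy, such as a union of infinitary trees, when the distribution is invariant only under a subgroup of the symmetries of the hierarchy. If this subgroup has the Ramsey property and no algebraicity, we prove that all such arrays have an Aldous-Hoover representation exactly when a pairwise conditional independence property holds. We deduce the representation for every hierarchy given by a free amalgamation class. This extends the theorem of Austin and Panchenko and its generalization to directed acyclic graphs, and answers a question of Braunfeld, Jahel and Marimon, including the case of the generic triangle-free graph.
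\end{abstract}
\vspace{0.5cm}
Key words: exchangeability, Ramsey classes, homogeneous structures.\\
Mathematics Subject Classification (2020): 60G09, 05D10, 03C15

\section{Introduction}

Austin and Panchenko \cite{AP} proved that an array indexed by $\Natural^{r_1}\times\cdots\times\Natural^{r_\ell}$, viewed as the product of the sets of leaves of $\ell$ trees, has a representation of Aldous-Hoover type (\cite{Aldous}, \cite{Hoover}) if its distribution is invariant under the group $H_{r_1,\ldots,r_\ell}$ of all automorphisms of these trees. In this paper we obtain the same conclusion for much smaller groups, for more general hierarchies, and for arrays indexed by arbitrary finite configurations.

By a \emph{hierarchy} we mean a countable partially ordered set $P$ in which every point has finitely many points below it. Let $\LL$ be the family of all finite downward closed subsets of $P$, including $\emptyset$, and for $A\in\LL$ let
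$$
p(A)=\{B\in\LL : B\subseteq A\}.
$$
Let $G$ be a group of automorphisms of $P$, closed in the topology of pointwise convergence on the permutations of $P$. We write $G_A$ for the pointwise stabilizer of $A$, and
$$
E(A)=\{g|_A : g\in G\},\qquad E=\bigcup\nolimits_{A\in\LL}E(A).
$$
An array $(X_e)_{e\in E}$ with values in a standard Borel space will be called \emph{$G$-exchangeable} if $(X_{ge})_{e\in E}\eqd (X_e)_{e\in E}$ for all $g\in G$. Arrays indexed by only some of the sets $E(A)$, or by tuples of points of $P$, are special cases. The basic example is
\begin{equation}
X_e=\sigma_A\bigl((v_{e(B)})_{B\in p(A)}\bigr)\quad\mbox{for } A\in\LL,\ e\in E(A),
\label{rep}
\end{equation}
where the functions $\sigma_A$ are measurable and $(v_S)_{S\in\LL}$ are i.i.d. uniform on $[0,1]$. We call an array \emph{representable} if it can be generated in distribution as in (\ref{rep}).

To recover the setting of \cite{AP}, let $P$ be the disjoint union of the $\ell$ trees with their roots removed, with ancestors below descendants. Let $G=H_{r_1,\ldots,r_\ell}$, and let $A$ consist of one branch from each tree. Then $E(A)=\Natural^{r_1}\times\cdots\times\Natural^{r_\ell}$, a set $B\in p(A)$ is a choice of an initial segment in each branch, and (\ref{rep}) is the representation in Theorem 2 of \cite{AP}.

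Given a $G$-exchangeable array, let $\FF_A$ be the $\sigma$-algebra of events that are determined by the array and are $G_A$-invariant up to null sets. We will consider three properties of the group.
\begin{enumerate}
\item[(N)] \emph{No algebraicity.} For $A\in\LL$ and $x\in P\setminus A$, the orbit $G_Ax$ is infinite.
\item[(R)] \emph{Ramsey property.} Every continuous action of $G$ on a nonempty compact Hausdorff space has a fixed point.
\item[(D)] \emph{Dissociation.} For every $G$-exchangeable array and all $A,B\in\LL$, the $\sigma$-algebras $\FF_A$ and $\FF_B$ are conditionally independent given $\FF_{A\cap B}$.
\end{enumerate}
Property (R) is also called extreme amenability. By the theorem of Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT}, it holds for the automorphism group of a countable, locally finite, homogeneous ordered structure if and only if the finite substructures form a Ramsey class. Our main result is the following.

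\begin{theorem}\label{Th1}
Suppose that $G$ satisfies (N) and (R). Then all $G$-exchangeable arrays are representable if and only if $G$ satisfies (D). If, in addition, each $G_A$ has finitely many double cosets in $G$, then this happens if and only if
\begin{equation}
G_A \mbox{ and } G_B \mbox{ generate } G_{A\cap B} \mbox{ for all } A,B\in\LL.
\label{gen}
\end{equation}
\end{theorem}

For example, let the order on $P$ be trivial. Jahel and Tsankov (Theorem 3.4 in \cite{JT}) proved (D) for the automorphism group of any $\aleph_0$-categorical structure with no algebraicity and weak elimination of imaginaries, and deduced de Finetti's theorem for it. When the structure is Ramsey, Theorem \ref{Th1} gives the Aldous-Hoover representation in all dimensions. The special case $(\mathbb{Q},<)$ is Kallenberg's theorem on contractable arrays \cite{Kal92}. More on dissociation can be found in \cite{BJJ}.

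The group $H_{r_1,\ldots,r_\ell}$ does not satisfy (R), but it has subgroups that do. To state the resulting extension of \cite{AP}, consider a countable language consisting of relations and unary functions. Let $\KK$ be a class of finite structures, with countably many isomorphism types, which is closed under isomorphisms, substructures and \emph{free amalgamation}. The last condition means that if two members of $\KK$ intersect in a common, possibly empty, substructure, then their union, with no further relations, belongs to $\KK$. Write $x\leq y$ if $x$ lies in the substructure generated by $y$. If this relation is always antisymmetric, we call $\KK$ a \emph{free hierarchical class}. Its Fra\"iss\'e limit $M$, that is, the countable homogeneous structure whose finitely generated substructures are the members of $\KK$ (see \cite{Hodges}), is then a hierarchy, and $\LL$ is the family of finite substructures of $M$. The class of all linearly ordered members of $\KK$ has a Fra\"iss\'e limit of the form $(M,\prec)$.

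\begin{theorem}\label{Th2}
Let $M$ be the limit of a free hierarchical class, and let $G$ be either $\Aut(M)$ or $\Aut(M,\prec)$. Then every $G$-exchangeable array is representable.
\end{theorem}

Theorem 2 in \cite{AP} corresponds to the class of finite forests with a parent function (fixing the vertices of depth one) and with labels that record the tree and the depth of each vertex. Allowing several parents gives the representation of Jung, Lee, Staton and Yang \cite{JLSY} for directed acyclic graphs; see also \cite{Lee} for a joint version and \cite{Jung} for a description of the groups. In Theorem \ref{Th2} the hierarchy may carry further relations, subject to forbidden configurations. For instance, put a generic triangle-free graph on the leaves of each tree. Invariance under those tree automorphisms that preserve the graphs already implies the representation of \cite{AP}, and arrays indexed by tuples of leaves are representable as well.

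The closest earlier results are those of Ackerman \cite{Ackerman} and Crane and Towsner \cite{CT1}, who proved the representation for homogeneous relational structures with disjoint $n$-amalgamation for all $n$. In \cite{CT2} this was combined with \cite{AP}, under the assumption that equivalence relations are the only obstruction to such amalgamation. These hypotheses fail as soon as one forbids triangles. Braunfeld, Jahel and Marimon \cite{BJM} treated many structures with forbidden configurations when the array has lower arity than the structure. They asked (Question 7.4 in \cite{BJM}) whether the representation holds in arbitrary arity for all homogeneous structures with free amalgamation and, in particular, for the generic triangle-free graph. Theorem \ref{Th2}, with no function symbols, shows that it does. At the end of the paper we explain how it also implies the representation of \cite{Ackerman}, \cite{CT1} for finite languages. We do not treat the equivalence relations with finitely many classes that are allowed in \cite{CT2}.

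Finally, the following example, studied in \cite{BJM}, shows that (R) cannot be dropped from Theorem \ref{Th1}. Let $a_{xy}\in\mathbb{Z}/2\mathbb{Z}$ be the adjacency matrix of the random graph, and let $G$ consist of all permutations that preserve the sums $a_{xy}+a_{yz}+a_{zx}$. This group is oligomorphic and $2$-transitive, and its point stabilizers are automorphism groups of random graphs. This gives (N) and (\ref{gen}), and hence (D) by Section \ref{SecCosets}. For i.i.d. fair bits $\xi_x$, the array $X_{xy}=a_{xy}+\xi_x+\xi_y$ is $G$-exchangeable. If it were representable, it would be invariant under all permutations. This is impossible, since $X_{xy}+X_{yz}+X_{zx}$ is nonrandom and depends on the triple.

\section{The case of a Ramsey group}

All entries of our arrays may be assumed to take values in the compact space $K=[0,1]^\Natural$, and countable powers of $K$ will be identified with $K$. Spaces of distributions carry the weak topology. All $\sigma$-algebras are complete, and ``a function of'' means ``almost surely a measurable function of''. We will use the two classical representations in the following form.

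\begin{theorem}[de Finetti, Aldous, Hoover]\label{ThClassical}
(i) Suppose that the distribution of $(r,\xi_1,\xi_2,\ldots)$ is invariant under permutations of the $\xi_k$. Then the limiting empirical measure $\mu$ of $(\xi_k)$ exists, and $(\xi_k)$ is conditionally independent of $r$ given $\mu$.

(ii) Let $V$ be a finite set, and let $(V_\alpha)$ be a finite family of its subsets. Suppose that $Y_\alpha(i)$, $i\in\Natural^V$, depends only on $i|_{V_\alpha}$, and that the joint distribution is invariant under separate permutations of $\Natural$ in each coordinate. Then the array can be generated in distribution as
$$
Y_\alpha(i)=f_\alpha\bigl((u_{J,i|_J})_{J\subseteq V_\alpha}\bigr),
$$
where all $u_{J,j}$, for $J\subseteq V$ and $j\in\Natural^J$, are i.i.d. uniform on $[0,1]$.
\end{theorem}
See Section 1.1 and Corollary 7.23 in \cite{Kallenberg}. The usual form of (ii), applied to the vectors $(Y_\alpha(i))_\alpha$, involves all $J\subseteq V$. If $i'$ agrees with $i$ exactly on $V_\alpha$ then, given $(u_{J,i|_J})_{J\subseteq V_\alpha}$, the variables $Y_\alpha(i)$ and $Y_\alpha(i')$ are both independent and equal, so the other arguments can be omitted.

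It will be convenient to allow more general index sets. A \emph{process}, or $G$-process, is an array $X=(X_\alpha)_{\alpha\in I}$, where $G$ acts on the countable set $I$, each index is fixed by some $G_A$, and $(X_{g\alpha})_\alpha\eqd X$ for all $g$. The group acts on functions of $X$ by $g\varphi=\varphi((X_{g\alpha})_\alpha)$, and we define $\FF_A=\FF_A(X)$ as before. An \emph{extension} of $X$ is a process that contains it as a subarray. The operator $\Pi_A=\e(\,\cdot\,|\FF_A)$ is the orthogonal projection onto the $G_A$-invariant vectors of the real space $L^2$. Hence $\Pi_A\varphi$ lies in the closed convex hull of $G_A\varphi$, and it does not change when we pass to an extension.

Any $\FF_A$-measurable variable $t$ gives a well defined array $t_{g|_A}=gt$ indexed by $E(A)$, which we can adjoin to the process. Doing this for a generator of each $\FF_A$, we see that any process generates the same $\sigma$-algebra as some $G$-exchangeable array. Thus (D) says that, in every process,
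\begin{equation}
\Pi_B\varphi=\Pi_{A\cap B}\,\varphi\quad\mbox{for all }\varphi\in L^2(\FF_A).
\label{diss}
\end{equation}
We will need two standard constructions.
\begin{enumerate}
\item[(a)] Two extensions of $X$ are contained in a common extension, obtained by coupling them conditionally independently given $X$.
\item[(b)] If $X$ is a $G$-process and $(X,W)$ is a $G_B$-process, then $(X,W)$ is contained, $G_B$-equivariantly, in a $G$-process that extends $X$. To see this, choose representatives $g$ of the cosets $gG_B$, including the identity. Given $X$, sample arrays $W^g$ independently, so that $((X_{g\alpha})_\alpha,W^g)\eqd(X,W)$. If $hg=g'k$ with $k\in G_B$, let $h$ send the index of $W^g_\beta$ to that of $W^{g'}_{k\beta}$.
\end{enumerate}
If $G$ satisfies (N), (R) and (D), then so does $G_B$ acting on the hierarchy $P\setminus B$, for any $B\in\LL$. For (N) this is clear, (D) follows from (b) with $X$ empty, and (R) passes to open subgroups \cite{BPT}. Note also that, by (R), $G$ preserves some linear order on $P$. Therefore,
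\begin{equation}
\mbox{distinct elements of $E(A)$ have distinct images.}
\label{rigid}
\end{equation}
In particular, in any process we can choose $K$-valued generators $w_S$ of $\FF_S$, $S\in\LL$, so that $gw_S=w_{gS}$ for all $g$. Let us denote
$$
\FF_{\partial A}=\bigvee_{S\in\LL,\ S\subsetneq A}\FF_S,
\qquad
\HH_A=\bigvee_{S\in\LL,\ A\not\subseteq S}\FF_S.
$$
Most of the work goes into the following statement.

\begin{proposition}\label{prop}
Assume (N), (R) and (D). For any process $X$ and any nonempty $A\in\LL$, there exists an extension $X'$ such that $\FF_A(X)\cap\HH_A(X)\subseteq\FF_{\partial A}(X')$.
\end{proposition}

\noindent
\textbf{Proof of the first claim in Theorem \ref{Th1}.} Assume (D). Starting from a $G$-exchangeable array $X^1=X$, apply Proposition \ref{prop} repeatedly, using each nonempty $A$ infinitely often. This gives extensions $X^1,X^2,\ldots$ with union $X^\infty$. Since $\Pi_S$ does not change in extensions, $\FF_S(X^k)$ increases to $\FF_S(X^\infty)$, and so $\HH_A(X^k)$ increases to $\HH_A(X^\infty)$. The group $G_A$ maps $\HH_A(X^k)$ onto itself and therefore commutes with the conditional expectation on it. Hence, for $\varphi\in L^2(\FF_A(X^\infty))$, the variable $\e(\varphi\,|\,\HH_A(X^k))$ is measurable with respect to $\FF_A(X^k)\cap\HH_A(X^k)\subseteq\FF_{\partial A}(X^\infty)$. Letting $k\to\infty$, we find that in the process $X^\infty$
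\begin{equation}
\FF_A \mbox{ and } \HH_A \mbox{ are conditionally independent given } \FF_{\partial A}.
\label{fullind}
\end{equation}
Take generators $w_S$ for $X^\infty$ as above, and list $\LL$ in a sequence so that each set comes after its subsets. By (\ref{fullind}), the conditional distribution of $w_A$ given all earlier variables depends only on $(w_B)_{B\subsetneq A}$. By invariance, the same kernel serves for all the sets $e(A)$. Choosing one $A$ from each orbit and coding its kernel by a uniform variable, we can generate $(w_S)$ in distribution by the recursion
$$
w_{e(A)}=\tau_A\bigl((w_{e(B)})_{B\in p(A)\setminus\{A\}},\,v_{e(A)}\bigr).
$$
For $e\in E(A)$, the variable $X_e$ is a function of $w_{e(A)}$, and this function depends only on $A$. Substitution gives (\ref{rep}).

Conversely, suppose that all arrays are representable. Then the generators $(w_S)$ of any given process can be realized as equivariant functions of $(v_S)$, with $w_A$ a function of $(v_S)_{S\in p(A)}$. Let $\varphi\in L^2(\FF_A)$ and $\xi=\e(\varphi\,|\,(v_S)_{S\in p(A\cap B)})$. By independence, $\e\varphi\psi=\e\xi\psi$ for all $\psi\in L^2(\FF_B)$. The variable $\e(\xi\,|\,(w_S)_{S\in\LL})$ is $G_{A\cap B}$-invariant, so it equals $\Pi_B\varphi$, and (\ref{diss}) follows. \qed

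\medskip
Proposition \ref{prop} will be proved by induction on $|A|$, simultaneously for all $P$ and $G$. We fix $A\neq\emptyset$ and denote the identity element of $E(A)$ by $\iota$. The plan is to write a generator of $\FF_A\cap\HH_A$ as a function of independent sources of randomness, allowing the function to depend on $e$, and then to remove the sources one at a time, starting from the smallest. The information lost in removing a source $B\neq\emptyset$ is recovered from the induction hypothesis for $G_B$.

Several ingredients have a history. Passing to extensions to improve conditional independence goes back to \cite{Aldous} and is developed in Austin's work on sated systems \cite{Austin}. Lemma \ref{LemShell} below is a version of the description of the shell $\sigma$-algebra in \cite{Aldous}. A representation by non-invariant functions appears in Theorem 3.15 of \cite{CT1}, and using (R) to replace a non-invariant object by an invariant one is familiar from \cite{BPT}.

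\subsubsection*{Using de Finetti's theorem}

\begin{lemma}\label{LemLearn}
Suppose that the distribution of $(r,(t_k,s_k)_{k\geq1})$ is invariant under permutations of $k$, and $t_1$ is a function of $(s_1,r)$. Then $t_1$ is a function of $(s_k)_{k\geq1}$ and $(t_k)_{k\geq2}$.
\end{lemma}
\textbf{Proof.} Let $\mu$ be the empirical measure of $(t_k,s_k)_{k\geq2}$. By Theorem \ref{ThClassical}(i), $t_1$ is conditionally independent of $r$ given $(s_1,\mu)$. Hence it is a function of $(s_1,\mu)$. \qed

\medskip
To apply this, we need a way to produce exchangeable arrays from a process.

\begin{lemma}\label{LemTheta}
For any $D\in\LL$ and $m\geq1$, there exist random elements $\Theta_i$, $i\in\Natural^D$, of a finite subset of $G$ such that:
\begin{enumerate}
\item[(i)] the array $\Theta$ is separately exchangeable, and $\Theta_i|_S$ depends only on $i|_S$ for $S\in p(D)$;
\item[(ii)] $\Theta_i(x)\neq\Theta_{i'}(y)$ for all $i,i'$ and all distinct $x,y\in D$;
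\item[(iii)] $\p(\Theta_i(x)=\Theta_{i'}(x))\leq 1/m$ if $x\in D$ and $i_x\neq i'_x$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} By induction on $Q\subseteq D$, we construct $\theta_j\in G$ for $j\in\{1,\ldots,m\}^Q$ such that, for $y,z\in D$, we have $\theta_j(y)=\theta_{j'}(z)$ if and only if $y=z$ and $j,j'$ agree at all points $x\in Q$ with $x\leq y$. For $Q=\emptyset$, take the identity. To add a point $x$ to $Q$, consider the disjoint finite sets
$$
S=\{\theta_j(y) : y\in D,\ y\not\geq x,\mbox{ all } j\},\qquad
F=\{\theta_j(y) : y\in D,\ y\geq x,\mbox{ all } j\},
$$
and note that $S\in\LL$. Neumann's lemma (see \cite{Hodges}) states that a group with only infinite orbits can move any finite set off any other finite set. By (N), there are therefore $g_1,\ldots,g_m\in G_S$ for which the sets $g_kF$ are pairwise disjoint, and we let $\theta_{(j,k)}=g_k\theta_j$. Once $Q=D$, take $\eta_{x,k}$ i.i.d. uniform on $\{1,\ldots,m\}$ and let $\Theta_i=\theta_j$ with $j_x=\eta_{x,i_x}$. \qed

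\medskip
We will say that a process $t=(t_e)_{e\in E(A)}$ is \emph{determined} if $t_\iota$ is a function of $(t_e)_{e\neq\iota}$. Below, $\one$ denotes a multi-index with all coordinates equal to $1$.

\begin{lemma}\label{LemShell}
If $t_\iota$ is $\HH_A$-measurable in some extension of $t$, then $t$ is determined.
\end{lemma}
\textbf{Proof.} For each $x\in A$, choose a sequence $s^x$ of $[0,1]$-valued variables that generates $\bigvee_{S\not\ni x}\FF_S$, each term being $\FF_S$-measurable for some $S\not\ni x$. Then $t_\iota=f((s^x)_{x\in A})$ for a Borel function $f$. Let $D_m\supseteq A$ be sets in $\LL$ increasing to $P$. Take $\Theta$ from Lemma \ref{LemTheta} for $D_m$ and $m$, independent of the process, and extend each $i\in\Natural^A$ by $1$ on $D_m\setminus A$. Along a subsequence, the arrays $(\Theta_it_\iota,(\Theta_is^x)_x)_{i\in\Natural^A}$ converge in distribution to a separately exchangeable array $(t(i),(s^x(i))_x)_i$. Each entry has the distribution of $(t_\iota,(s^x)_x)$, so $t(i)=f((s^x(i))_x)$. By Lemma \ref{LemTheta}(i), $s^x(i)$ does not depend on $i_x$.

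Number the points of $A$ by $1,\ldots,d$, and let $Q_j=\{i : i_x=1\mbox{ for all }x>j\}$. We claim that, for $0\leq j\leq d$, the variable $t(\one)$ is a function of
\begin{equation}
\bigl(t(i)\bigr)_{i\in Q_j\setminus\{\one\}}\quad\mbox{and}\quad\bigl(s^x(i)\bigr)_{i\in Q_j,\,x>j}.
\label{list}
\end{equation}
This is true for $j=0$. To pass from $j-1$ to $j$, let $r=(s^j(i))_{i\in Q_{j-1}}$, let $t_1=t(\one)$, and let $s_1$ consist of the remaining variables in the list (\ref{list}) for $j-1$. Define $(t_k,s_k)$ by replacing $i_j=1$ with $i_j=k$, and apply Lemma \ref{LemLearn}.

Now let $\varphi$ be a continuous function on $K$ and $\varepsilon>0$. By the case $j=d$, there are indices $i^1,\ldots,i^q\neq\one$ and a continuous function $\Psi$ such that
$$
\e\bigl|\varphi(t(\one))-\Psi(t(i^1),\ldots,t(i^q))\bigr|<\varepsilon.
$$
The same inequality holds before the limit, for some $m>2q$. By Lemma \ref{LemTheta}(iii) and Markov's inequality, there is a value of $\Theta$ for which the conditional expectation of the error is at most $2\varepsilon$ and all the maps $e_l=\Theta_\one^{-1}\Theta_{i^l}|_A$ differ from $\iota$. By invariance, $\e|\varphi(t_\iota)-\Psi(t_{e_1},\ldots,t_{e_q})|\leq2\varepsilon$, which proves the claim. \qed

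\subsubsection*{Using independent copies of one source}

Let $\UU$ be a nonempty upward closed subfamily of $p(A)$, and let $E'\subseteq E(A)$. We will say that an array $(t_e)_{e\in E'}$, not necessarily invariant, is \emph{$\UU$-local} if there exists an array $T=(T_{e,n})_{e\in E',n\in\Natural^\UU}$, called its \emph{inflation}, such that:
\begin{enumerate}
\item[(L1)] $(T_{e,\one})_e\eqd(t_e)_e$;
\item[(L2)] for any permutations $(\pi_S)_{S\in\LL}$ of $\Natural$, the distribution of $T$ is invariant under the map $(e,n)\mapsto(e,(\pi_{e(C)}(n_C))_{C\in\UU})$;
\item[(L3)] if each entry $T_{e,n}$ is given the labels $(e(C),n_C)$ for $C\in\UU$, then any two finite subarrays with no label in common are independent.
\end{enumerate}
For example, if $(u_S)_{S\in\LL}$ are independent and $f_e$ are arbitrary measurable functions, then
\begin{equation}
t_e=f_e\bigl((u_{e(C)})_{C\in\UU}\bigr)
\label{weak}
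\end{equation}
is $\UU$-local, as one sees by taking a sequence of independent copies of each source $u_S$. Taking $u_\emptyset=t$ shows that every array is $p(A)$-local.

Conditions (L2) and (L3) survive convergence of finite dimensional distributions. By compactness, the distributions of $\UU$-local arrays form a closed set, and an array is $\UU$-local if all its finite subarrays are. When $E'=E(A)$, these conditions are also preserved by the action $g(e,n)=(ge,n)$. Thus, if $t$ is a $\UU$-local process, the distributions of its inflations form a compact $G$-space and, by (R), \emph{it has an inflation which is itself a process}.

For $B\in p(A)$, let us denote
$$
\HH_A^B=\bigvee_{S\in\LL,\ B\subseteq S,\ A\not\subseteq S}\FF_S.
$$
This is the $\sigma$-algebra $\HH_{A\setminus B}$ for the group $G_B$. The next lemma removes one source.

\begin{lemma}\label{LemRemove}
Let $t$ be a determined $\UU$-local process, let $B\neq A$ be a minimal element of $\UU$, and let $\UU'=\UU\setminus\{B\}$.

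\noindent
(A) Some extension of $t$ contains a determined $\UU'$-local process $t'$ such that $t_\iota$ is measurable with respect to $\sigma(t'_\iota)\vee\HH_A^B$.

\noindent
(B) If $B=\emptyset$ and $\FF_\emptyset(t)$ is trivial, then $t$ itself is $\UU'$-local.
\end{lemma}

The proof occupies the rest of this stage and the next two. Fix an inflation $T$ which is a process, and identify $t_e$ with $T_{e,\one}$. For $S$ in the orbit of $B$ and $k\geq1$, let
$$
t_e^{S,k}=T_{e,n},\quad\mbox{where } n_C=k \mbox{ if } e(C)=S \mbox{ and } n_C=1\mbox{ otherwise}.
$$
Let $y$ be the array that consists of all $t_e$, and of all $t_e^{S,k}$ with $S\subseteq e(A)$ and $k\geq2$. The group acts on its indices by $e\mapsto ge$ and $(S,k,e)\mapsto(gS,k,ge)$, so an index involving $e$ is fixed by $G_{e(A)}$. For any array with this index set, we read $t_e^{S,k}$ as $t_e$ if $k=1$ or $S\not\subseteq e(A)$, and we write
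$$
y^S=\bigl(t_e^{S,k}\bigr)_{e\in E(A),\,k\geq1},\qquad t'_e=\bigl(t_e^{e(B),k}\bigr)_{k\geq2}.
$$
By (L2), the arrays $(t_e^{B,k})_e$ for $k\geq1$ form an exchangeable sequence of copies of $t$, and they share the subarray $r=(t_e)_{e:\,B\not\subseteq e(A)}$. Since $t$ is determined, we get two relations:
\begin{enumerate}
\item[(c)] $t_\iota$ is a function of $t'_\iota$ and of the variables $t_e^{B,k}$ with $k\geq1$, $e\neq\iota$ and $B\subseteq e(A)$;
\item[(d)] $t'_\iota$ is a function of the variables $t_e^{B,k}$ with $k\geq1$ and $e\neq\iota$.
\end{enumerate}
Here (c) is Lemma \ref{LemLearn}, and (d) holds because each copy is determined.

Let us express these relations by closed conditions. List the real coordinates of $t_\iota$ and $t'_\iota$ as $z_1,z_2,\ldots$. Choose continuous functions $\Psi_{j,l}$, each depending on finitely many of the variables allowed for $z_l$ in (c) or (d), so that
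\begin{equation}
\Delta_j:=\sum_{l\leq j}|z_l-\Psi_{j,l}|\quad\mbox{satisfies}\quad\e\Delta_j\leq8^{-j}.
\label{Delta}
\end{equation}
Then $\Delta_j$ is a continuous function of finitely many entries of $y^B$, and (c), (d) hold under any distribution for which $\e\Delta_j\to0$.

We would now like to make $t'$ a $\UU'$-local array by freezing the copies $k\geq2$ of each source $S$. The difficulty is that conditioning destroys invariance, while we need to keep all the translates $g\Delta_j$ small at once. For this reason, we will first split each source into a part that can be frozen and parts that can be attached to larger sets.

\subsubsection*{Using the classical Aldous-Hoover representation}

Fix $D\in\LL$ containing $A$, and let $E_D=\{e\in E(A) : e(A)\subseteq D\}$. Introduce a symbol $[S]$ for each $S\in p(D)$, and let
$$
V=D\cup\{[S] : S\in p(D)\},\qquad V_e=e(A)\cup\{[e(C)] : C\in\UU\}.
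$$
Take $\Theta$ from Lemma \ref{LemTheta} for $D$ and $m$, independent of $T$. For $e\in E_D$ and $i\in\Natural^V$, define
$$
Y^m_e(i)=T_{\Theta_{i|_D}e,\ n},\quad\mbox{where } n_C=i_{[e(C)]}.
$$
This depends only on $i|_{V_e}$. The array $Y^m$ is separately exchangeable in the coordinates from $D$ by Lemma \ref{LemTheta}(i). For a coordinate $[S]$, note that by Lemma \ref{LemTheta}(ii) a set $\Theta_j(S)$ never equals $\Theta_{j'}(S')$ with $S'\neq S$. Given $\Theta$, a permutation in this coordinate is therefore one of the symmetries in (L2). Let $Y$ be a limit in distribution of $Y^m$ along a subsequence. By Theorem \ref{ThClassical}(ii), we may assume that
$$
Y_e(i)=f_e\bigl((u_{J,i|_J})_{J\subseteq V_e}\bigr).
$$
For $e\in E_D$ and $S\subseteq D$ in the orbit of $B$, let $\hat t_e=Y_e(\one)$, and let $\hat t_e^{S,k}=Y_e(i)$, where $i_{[S]}=k$ and all other coordinates equal $1$. This defines arrays $\hat y$, $\hat y^S$ and $\hat t'$ as above, with $e$ restricted to $E_D$. Let $\WW$ be the $\sigma$-algebra generated by all $u_{J,j}$ with $J\subseteq D$, and let
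$$
\Phi_S=\bigl(u_{J,j} : [S]\in J\subseteq S\cup\{[S]\},\ j_{[S]}\geq2\bigr).
$$
These are the variables that we will freeze. The families $\Phi_S$ are independent of each other and of $\WW$. The array $\hat t$ involves none of them, and $\hat y^S$ involves none of them except $\Phi_S$.

\begin{lemma}\label{LemFreeze}
(A) Conditionally on $\WW$, the array $\hat y$ has the distribution of the corresponding subarray of $y$.

\noindent
(B) Let $\psi$ be a continuous function of finitely many entries of $y^S$ with $e\in E_D$. If $\Pi_S\psi=0$ in the process $T$, then $\e(\psi(\hat y)\,|\,\WW,\Phi_S)=0$.

\noindent
(C) Conditionally on $\WW$ and all $\Phi_S$, the array $\hat t'$ has the form (\ref{weak}) with $\UU'$ in place of $\UU$.
\end{lemma}
\textbf{Proof.} We first show that, for a continuous function $\Xi$ of finitely many entries and a constant $c$,
\begin{equation}
\e(\Xi(Y^m)\,|\,\Theta)\to c\ \mbox{ in probability}\quad\Longrightarrow\quad\e(\Xi(Y)\,|\,\WW)=c.
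\label{transfer}
\end{equation}
We may take $c=0$. Define $\Xi'$ by adding a large integer to all the coordinates in $V\setminus D$ of the indices used by $\Xi$. Then $\Xi(Y)$ and $\Xi'(Y)$ are i.i.d. given $\WW$. By (L2) and (L3), $\Xi(Y^m)$ and $\Xi'(Y^m)$ are i.i.d. given $\Theta$. Therefore,
$$
\e\bigl(\e(\Xi(Y)|\WW)^2\bigr)=\e\,\Xi(Y)\Xi'(Y)=\lim_m\e\bigl(\e(\Xi(Y^m)|\Theta)^2\bigr)=0.
$$
Given $\Theta$, the subarray of $Y^m$ that corresponds to $\hat y$ is a translate by $\Theta_\one$ of the corresponding subarray of $y$. Since $T$ is a process, (A) follows from (\ref{transfer}).

To prove (B), let $\psi_1=\psi(\hat y)$, and define $\psi_2$ by changing from $1$ to $2$ all the coordinates outside $S\cup\{[S]\}$ in the indices used by $\psi_1$. Let $i^1,i^2\in\Natural^D$ be the $D$-coordinates of these indices, and let $g_l=\Theta_{i^l}$. Before the limit and given $\Theta$, we have $\psi_1=g_1\psi$, and $\psi_l$ is $\FF_{g_lD}$-measurable in the process $T$. By Lemma \ref{LemTheta}, $g_1D\cap g_2D=g_1S$ with probability at least $1-|D|/m$. On this event, (\ref{diss}) gives $\Pi_{g_2D}\psi_1=\Pi_{g_1S}\,g_1\psi=0$. By (\ref{transfer}), in the limit,
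\begin{equation}
\e(\psi_1\psi_2\,|\,\WW)=0.
\label{orth}
\end{equation}
Define $\Phi^+$ in the same way as $\Phi_S$, but without the restriction $j_{[S]}\geq2$. The variables $\psi_1$ and $\psi_2$ are conditionally independent given $\WW$ and $\Phi^+$, and for some bounded function $h$,
$$
\e(\psi_l\,|\,\WW,\Phi^+)=h(\omega_0,\omega_l,\Phi^+),\quad l=1,2,
$$
where $\omega_0=(u_{J,\one})_{J\subseteq S}$ and $\omega_l=(u_{J,i^l|_J})_{J\subseteq D,\,J\not\subseteq S}$. Given $\omega_0$, the functions $h(\omega_0,\omega_l,\cdot\,)$ are two i.i.d. vectors in a separable $L^2$ space, and by (\ref{orth}) they are almost surely orthogonal. If the support of their distribution contained a nonzero point, both would be close to it with positive probability, and their inner product would be positive. Hence $h=0$ almost everywhere, which proves (B).

To prove (C), define the \emph{location} of a set $J\subseteq V$, $J\not\subseteq D$, as the smallest member of $\LL$ that contains $J\cap D$ and all $S$ with $[S]\in J$. Group the variables $u_{J,j}$ on which we do not condition according to the location of $J$. The groups are independent. Suppose that $u_{J,j}$ with $J\not\subseteq D$ is an argument of $\hat t'_e$. Since $J\subseteq V_e$ and $\UU$ is upward closed, its location is $e(C)$ for some $C\in\UU$. If $C=B$, then the minimality of $B$ forces $[e(B)]\in J\subseteq e(B)\cup\{[e(B)]\}$. Since $j_{[e(B)]}\geq2$ by the definition of $\hat t'_e$, this variable belongs to $\Phi_{e(B)}$. All the arguments that remain random thus have locations $e(C)$ with $C\in\UU'$. \qed

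\subsubsection*{Using the Ramsey property}

\noindent
\textbf{Proof of Lemma \ref{LemRemove}.} Consider the set ${\cal M}$ of all distributions of arrays with the same index set as $y$, such that
\begin{enumerate}
\item[(i)] the subarray $t$ has the given distribution;
\item[(ii)] the subarray $t'$ is $\UU'$-local;
\item[(iii)] $\e(g\Delta_j)\leq2^{-j}$ for all $g\in G$ and $j\geq1$.
\end{enumerate}
This set is compact and $G$-invariant. To show that it is not empty, it is enough by compactness to satisfy (iii) for a given finite list of pairs $(g,j)$, and (i), (ii) on $E_D$ for all large $D$. Take $D$ so large that it contains all the sets $gB$ from the list, and all the listed functions $g\Delta_j$ involve only $e\in E_D$.

Suppose that $(g,j)$ and $(g',j)$ are in the list and $gB=g'B=S$. By (\ref{rigid}), $g'g^{-1}\in G_S$, so $\Pi_S(g\Delta_j-g'\Delta_j)=0$. By Lemma \ref{LemFreeze}(B), the variable
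$$
\delta_{S,j}=\e\bigl((g\Delta_j)(\hat y)\,\big|\,\WW,\Phi_S\bigr)
$$
is the same for all listed $g$ with $gB=S$. By Lemma \ref{LemFreeze}(A) and (\ref{Delta}), $\e(\delta_{S,j}|\WW)\leq8^{-j}$. Therefore, given $\WW$, the event that $\delta_{S,j}\leq2^{-j}$ for all relevant $j$ has probability at least $1-\sum_{j\geq1}4^{-j}=2/3$. These events are conditionally independent for different $S$, so with positive probability they all occur.

Choose a typical value of the variables generating $\WW$ and of all $\Phi_S$ in this intersection, and consider the conditional distribution of $\hat y$. It satisfies the listed inequalities, because $\hat y^S$ involves no $\Phi_{S'}$ with $S'\neq S$. It satisfies (i) on $E_D$ by Lemma \ref{LemFreeze}(A), because $\hat t$ involves no $\Phi_S$. It satisfies (ii) on $E_D$ by Lemma \ref{LemFreeze}(C). The remaining entries can be defined arbitrarily, and we conclude that ${\cal M}\neq\emptyset$.

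By (R), ${\cal M}$ contains a $G$-invariant distribution. This is an extension of $t$ in which $t'$ is $\UU'$-local and (c), (d) hold. Each $t_e^{B,k}$ is $\FF_{e(A)}$-measurable and, by (\ref{rigid}), $A\not\subseteq e(A)$ for $e\neq\iota$. Thus (c) shows that $t_\iota$ is measurable with respect to $\sigma(t'_\iota)\vee\HH_A^B$, and (d) shows that $t'_\iota$ is $\HH_A$-measurable. By Lemma \ref{LemShell}, $t'$ is determined. This proves (A).

In case (B), the process $t^{\emptyset,2}=(t^{\emptyset,2}_e)_e$ is a copy of $t$. If $\varphi$ is a continuous function of its entries with $e\in E_D$, then $\Pi_\emptyset(\varphi-\e\varphi)=0$. By Lemma \ref{LemFreeze}(B), the conditional distribution of $\hat t^{\emptyset,2}$ given $\WW$ and $\Phi_\emptyset$ is almost surely that of $(t_e)_{e\in E_D}$. By Lemma \ref{LemFreeze}(C), this distribution is $\UU'$-local. Since $D$ is arbitrary, $t$ is $\UU'$-local. \qed

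\subsubsection*{Using the case of a stabilizer}

\noindent
\textbf{Proof of Proposition \ref{prop}.} Call a process $t=(t_e)_{e\in E(A)}$ \emph{reducible} if $t_\iota$ is $\FF_{\partial A}$-measurable in some extension. By Lemma \ref{LemShell}, a generator of $\FF_A(X)\cap\HH_A(X)$ gives a determined process. In view of (a), it is enough to show that every determined process is reducible.

First, suppose that $t$ is determined and $\UU$-local with $\emptyset\notin\UU$. We use a second induction, on $|\UU|$. If $\UU=\{A\}$ then, by (L3) and (\ref{rigid}), $t_\iota$ is independent of $(t_e)_{e\neq\iota}$. Being a function of these variables, it is constant. This is the only case that occurs when $|A|=1$.

Otherwise, let $B$ be a minimal element of $\UU$, so that $\emptyset\neq B\neq A$, and consider the extension given by Lemma \ref{LemRemove}(A). Conditional expectation on $\HH_A^B$ commutes with $G_A$, so $\FF_A$ and $\HH_A^B$ are conditionally independent given ${\cal Z}=\FF_A\cap\HH_A^B$. Since $t_\iota$ and $t'_\iota$ are both $\FF_A$-measurable, $t_\iota$ is conditionally independent of $\HH_A^B$ given $\sigma(t'_\iota)\vee{\cal Z}$. Together with Lemma \ref{LemRemove}(A), this shows that
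\begin{equation}
t_\iota\mbox{ is measurable with respect to }\sigma(t'_\iota)\vee{\cal Z}.
\label{last}
\end{equation}
Since $0<|A\setminus B|<|A|$, Proposition \ref{prop} is already known for the group $G_B$ and the set $A\setminus B$. Combined with (b), it gives a further $G$-extension in which ${\cal Z}\subseteq\FF_{\partial A}$. By the second induction hypothesis, $t'$ has an extension in which $t'_\iota$ is $\FF_{\partial A}$-measurable. Coupling these two extensions over $t'$ as in (a), we get from (\ref{last}) that $t$ is reducible.

Next, suppose that $t$ is determined and ergodic, meaning that $\FF_\emptyset(t)$ is trivial. Since $t$ is $p(A)$-local, Lemma \ref{LemRemove}(B) shows that it is $(p(A)\setminus\{\emptyset\})$-local, and so it is reducible.

Finally, let $t$ be any determined process. The ergodic decomposition for a countable dense subgroup of $G$ writes its distribution as a mixture of ergodic $G$-invariant distributions $\nu$. Almost all of them are determined, by the same function, and hence reducible. Consider the set of $G$-invariant distributions of pairs $(t,(w_S)_{S\in\LL})$ under which $t_\iota$ is a function of $(w_S)_{S\subsetneq A}$. This set is Borel, since the last condition says that each real coordinate of $t_\iota$ can be approximated in $L^1$ by continuous functions of these variables. Taking for $w_S$ the generators of $\FF_S$ in a suitable extension, we see that every reducible $\nu$ is the first marginal of some $\lambda_\nu$ in this set. By the Jankov-von Neumann theorem (Theorem 18.1 in \cite{Kechris}), $\lambda_\nu$ can be chosen to be a universally measurable function of $\nu$. Sample $\nu$, then sample $(t,w)$ from $\lambda_\nu$, and adjoin $\nu$ as an entry whose index is fixed by $G$. In this extension, $t_\iota$ is a function of $\nu$ and $(w_S)_{S\subsetneq A}$, all of which are $\FF_{\partial A}$-measurable. This finishes the proof. \qed

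\section{The case of finitely many double cosets}\label{SecCosets}

The remaining part of Theorem \ref{Th1} does not use (R). It is essentially known from the work of Tsankov \cite{Tsankov} and Jahel and Tsankov \cite{JT} on unitary representations, and we give a direct argument in our setting.

\medskip
\noindent
\textbf{Proof of the second claim in Theorem \ref{Th1}.} We need to show that (D) is equivalent to (\ref{gen}). Assume (D), let $H$ be the group generated by $G_A$ and $G_B$, and consider i.i.d. uniform variables indexed by $G/H$. The variable indexed by $H$ is measurable with respect to both $\FF_A$ and $\FF_B$, hence with respect to $\FF_{A\cap B}$. This forces $H=G_{A\cap B}$.

Conversely, assume (\ref{gen}) and let $\varphi\in L^2(\FF_A)$. By (N) and Neumann's lemma, there are $g_k\in G_B$ such that the sets $g_k(A\setminus B)$ are pairwise disjoint. We may assume that $g_k\varphi$ converges weakly to some $\xi$. The inner product $\langle g\varphi,h\varphi\rangle$ depends only on the double coset $G_Ah^{-1}gG_A$, so it takes finitely many values. The same is then true of $\langle g\xi,\xi\rangle$, and there is $\delta>0$ such that $\|g\xi-\xi\|<\delta$ implies $g\xi=\xi$.

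By Mazur's lemma, $\xi$ is within $\delta/3$ of two finite convex combinations of the $g_k\varphi$ that use disjoint sets of indices $k$. These are fixed by $G_S$ and $G_{S'}$ respectively, for some $S,S'\in\LL$ with $S\cap S'=A\cap B$. Hence both groups fix $\xi$ and, by (\ref{gen}), so does $G_{A\cap B}$. Since $\Pi_Bg_k\varphi=\Pi_B\varphi$, we get $\Pi_B\varphi=\Pi_B\xi=\xi$, and (\ref{diss}) follows. \qed

\section{The case of free amalgamation}

Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il (Theorem 1.3 in \cite{EHN}), extending the theorem of Ne\v{s}et\v{r}il and R\"odl \cite{NR}, proved that the class of all linear orderings of the members of a free amalgamation class with relations and functions is a Ramsey class. By \cite{KPT}, this means that $\Aut(M,\prec)$ satisfies (R).

\medskip
\noindent
\textbf{Proof of Theorem \ref{Th2}.} First, let $G=\Aut(M,\prec)$. A free amalgam of ordered structures can always be ordered consistently with its parts. Amalgamating over $A$ many copies of the structure generated by $A\cup\{x\}$ proves (N). By Theorem \ref{Th1}, it remains to check (D).

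Suppose that $C$, $C\cup\{x\}$ and $S$ belong to $\LL$, that $C\subseteq S$ and $x\notin S$. We claim that
\begin{equation}
\Pi_S\varphi=\Pi_C\varphi\quad\mbox{for }\varphi\in L^2(\FF_{C\cup\{x\}}).
\label{onepoint}
\end{equation}
For $y=gx$ with $g\in G_C$, write $\varphi_y=g\varphi$. Call two distinct points $y,z\in G_Cx$ \emph{free} if $C\cup\{y,z\}$, without the order, is the free amalgam of $C\cup\{y\}$ and $C\cup\{z\}$. By homogeneity, $G_C$ is transitive on free pairs with $y\prec z$, so $\langle\varphi_y,\varphi_z\rangle$ has the same value $c$ for all free pairs. Amalgamating over $S$, choose pairwise free points $x_1,\ldots,x_n\in G_Sx$. Given $g\in G_C$ and amalgamating over $C$, choose pairwise free points $y_1,\ldots,y_n\in G_Cx$ that are also free from all $x_k$ and $gx_k$. The averages $a=n^{-1}\sum_k\varphi_{x_k}$ and $b=n^{-1}\sum_k\varphi_{y_k}$ satisfy
$$
\|a-b\|^2=\|ga-b\|^2=\frac{2(\|\varphi\|^2-c)}{n}\leq\frac{4\|\varphi\|^2}{n}.
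$$
Hence $\|ga-a\|\leq4\|\varphi\|/\sqrt n$ for all $g\in G_C$, and the same bound holds for $\|\Pi_Ca-a\|$. Since $\Pi_Ca=\Pi_C\varphi$ and $\Pi_Sa=\Pi_S\varphi$, applying $\Pi_S$ and letting $n\to\infty$ proves (\ref{onepoint}).

Now let $\varphi\in L^2(\FF_A)$ and $A\not\subseteq B$. Take a maximal point $x$ of $A\setminus B$, and let $C=A\setminus\{x\}$ and $S=C\cup B$. By (\ref{onepoint}), $\Pi_B\varphi=\Pi_B\Pi_S\varphi=\Pi_B\Pi_C\varphi$, and (\ref{diss}) follows by induction on $|A\setminus B|$. This settles the ordered case.

Let $G=\Aut(M)$, and let $X$ be $G$-exchangeable. For $e\in E(A)$ and a linear order $\prec'$ on $M$, let $o(e,\prec')$ be the order on $A$ pulled back by $e$. The orbits of $\Aut(M,\prec)$ on $E(A)$ are the level sets of $o(e,\prec)$, and all linear orders on $A$ occur. By the ordered case, there are functions $\sigma_{A,o}$ such that the array
\begin{equation}
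X_e^{\prec'}=\sigma_{A,\,o(e,\prec')}\bigl((v_{e(B)})_{B\in p(A)}\bigr),\quad A\in\LL,\ e\in E(A),
\label{ordered}
\end{equation}
has the distribution of $X$ when $\prec'$ is $\prec$. The same is then true for every linear order $\prec'$. Indeed, given $D\in\LL$, some $g\in G$ carries the order $\prec'$ on $D$ to the order $\prec$ on $gD$. On the embeddings with image in $D$ we have $o(e,\prec')=o(ge,\prec)$, and so
$$
(X^{\prec'}_e)_e\eqd(X^{\prec}_{ge})_e\eqd(X_{ge})_e\eqd(X_e)_e.
$$
We can therefore take $\prec'$ to be random and independent of $(v_S)$. Let $(v'_S)$ be an independent copy of $(v_S)$, and order the points $x$ according to the values $v'_{\{y:\,y\leq x\}}$. Then $o(e,\prec')$ is a function of $(v'_{e(B)})_{B\in p(A)}$ that depends only on $A$. Coding each pair $(v_S,v'_S)$ by one uniform variable turns (\ref{ordered}) into (\ref{rep}). \qed

\medskip
Let us explain how Theorem \ref{Th2} contains the representation of \cite{Ackerman}, \cite{CT1} for a homogeneous structure $N$ in a finite relational language whose class ${\cal C}$ of finite substructures has disjoint $n$-amalgamation for all $n$. This assumption means that any compatible choice of structures from ${\cal C}$ on the proper subsets of a finite set extends to a structure from ${\cal C}$ on the whole set. Embed $N$ in the limit $M$ of the class of all finite structures in the same language. Define a new random structure on $M$ by induction on the size of a finite subset: keep the original structure if it is in ${\cal C}$, and otherwise choose uniformly and independently among the extensions in ${\cal C}$ of what has already been defined. Finite parts of the new structure embed in $N$, so an $\Aut(N)$-exchangeable array can be pulled back to it, and by homogeneity the distribution does not depend on the embeddings. The result is $\Aut(M)$-exchangeable, and the restriction of its representation to $N$ represents the original array.

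We end with an extension property. For the triangle-free graph and the random graph, it was pointed out in \cite{BJM} that this would follow from a positive answer to their question.

\begin{theorem}\label{Th4}
Let $\KK\subseteq\KK'$ be free hierarchical classes, with limits $M\subseteq M'$. Then every $\Aut(M)$-exchangeable array is, in distribution, the restriction of an $\Aut(M')$-exchangeable array.
\end{theorem}
\textbf{Proof.} Represent the array as in (\ref{rep}), using Theorem \ref{Th2}. Take i.i.d. variables $v_S$ for all finite substructures $S$ of $M'$, and use the same formula for all embeddings of the finite substructures $A$ of $M$ into $M'$. Let all other entries be constant. \qed

\end{document}
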